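\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\ff{\mathfrak{f}}
\def\fa{\mathfrak{a}}
\def\Nm{\mathrm{N}}
\def\bx{\mathbf{x}}
\def\bj{\mathbf{j}}
\def\bg{\boldsymbol{\gamma}}
\def\uA{\underline{A}}
\def\uB{\underline{B}}

\begin{document}

\title[Linear recurrences with bounded period length]{Toeplitz determinants and the classification of linear recurrences with bounded period length}
\author{Claude}
\date{Autonomous unpublished manuscript}

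\begin{abstract}
We determine all linear recurrence sequences $(A_n)_n$ in a real quadratic field for which the period length of the continued fraction of $A_n$ is bounded. Kumar, Singh and Sprang found necessary conditions. We replace them by a criterion which is necessary and sufficient, and which is a finite test involving roots of unity and Toeplitz determinants of odd order. We also prove that an unbounded period length exceeds a fixed power of $n$ infinitely often.
\end{abstract}

\subjclass[2020]{Primary 11A55, 11B37; Secondary 11J87, 11R11}
\keywords{Continued fraction, Period length, Linear recurrence, Toeplitz determinant}

\maketitle

\section{Introduction}
For a real quadratic irrational $\alpha$, let $\ell(\alpha)$ be the length of the shortest period of its continued fraction, and put $\ell(\alpha)=0$ for $\alpha\in\Q$. Schinzel \cite{Sch} studied $\ell$ along square roots of polynomial values. Mend\`es France \cite{MF} asked how $\ell(\alpha^n)$ behaves. Grisel \cite{Gr} obtained exponential lower bounds for certain sequences $(\sqrt d)^{2n+1}$, and Corvaja and Zannier \cite{CZ04} answered the question by means of the Subspace Theorem. Recently, Kumar, Singh and Sprang \cite[Theorem 1.3]{KSS} treated non-degenerate linear recurrences in a real quadratic field. They showed that if $\ell(A_n)$ is bounded for $n\in\Z$, then the difference of $A_n$ and its conjugate is zero, or of the form $(\pm1)^n\beta$, or \emph{unital Pisot}, and that in the last two cases the trace satisfies an integrality condition. Unital Pisot means that all roots are units, and that each irreducible factor of the characteristic polynomial has its roots strictly on one side of the unit circle, while the conjugate factor has its roots strictly on the other. They expected the third class to contain sequences of unbounded period length and left its study open. In this paper we complete the classification, and we give lower bounds for the period length in all unbounded cases.
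\smallskip

Let $K\subseteq\R$ be a real quadratic field with discriminant $d$ and conjugation $x\mapsto x'$. Let $\eta>1$ generate its group of totally positive units, so that $\eta'=\eta^{-1}$. Let $\uA=(A_n)_{n\in\Z}$ be a linear recurrence sequence in $K$. Its \emph{roots} are the complex zeros of its minimal characteristic polynomial. We say that $\uA$ has \emph{bounded denominators} if there is an integer $D\geq1$ with $DA_n\in\cO_K$ for all $n\geq0$. Throughout, we write
\[
B_n:=A_n-A_n'.
\]

\begin{definition}
We call $\uA$ \emph{tame} if the group $\Gamma$ generated by $\eta$ and by all conjugates over $\Q$ of the roots of $\uA$ contains no negative number and no root of unity other than $1$.
\end{definition}

Every linear recurrence, degenerate or not, splits into tame subsequences $(A_{Mn+j})_n$, $0\le j<M$, with an explicit $M$ (Lemma \ref{lem:tame}). So nothing is lost by considering tame sequences only.

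\begin{definition}
A non-zero Laurent polynomial $F=\sum_if_iT^i\in K[T^{\pm1}]$ is \emph{cyclotomic} if it divides $T^e-u$ for some $e\geq1$ and $u\in\cO_K^\times$. It is \emph{balanced} if the Toeplitz determinant
\[
\Delta_s(F):=\det(f_{i-j})_{1\le i,j\le s}
\]
vanishes for every odd $s$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:A}
For a tame linear recurrence $\uA$ in $K$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ell(A_n)$ is bounded for $n\geq0$.
\item $\ell(A_n)$ is bounded on a set of positive integers of positive upper density.
\item $\ell(A_n)=O_\epsilon(n^\epsilon)$ as $n\to\infty$, for every $\epsilon>0$.
\item $\uA$ lies in one of the following three disjoint classes:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all $A_n$ are rational;
\item $\uA$ has bounded denominators and $B_n$ is a non-zero constant;
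\item $\uA$ has bounded denominators and $B_n=F(\eta^n)$, where $F\in K[T^{\pm1}]$ is non-constant, cyclotomic and balanced.
\end{enumerate}
\end{enumerate}
\end{theorem}

The necessity of (iv) comes from lower bounds. Call $\uA$ \emph{exceptional} if $B_n=\rho(n)F(\eta^n)$ with $\rho\in\Z[t]$ non-constant and $F$ cyclotomic (possibly constant).

\begin{theorem}\label{thm:B}
Let $\uA$ be tame and outside the classes \textup{(a)}, \textup{(b)}, \textup{(c)}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\uA$ is not exceptional, then $\ell(A_n)\to\infty$ as $n\to\infty$. Moreover, there is $c>0$ such that $\ell(A_n)\geq n^c$ for all but $O(X^{1-c})$ positive integers $n\le X$.
\item If $B_n=F(\eta^n)$ with $F\in K[T^{\pm1}]$, then $\ell(A_n)\gg n$ for all large $n$. If in addition $F$ is cyclotomic and $\uA$ has bounded denominators, then $\ell(A_n)\asymp n$.
\item If $\uA$ is exceptional, then $\ell(A_n)\gg n^{1/5}$ for infinitely many $n$, and every set of positive integers on which $\ell(A_n)$ is bounded has density zero.
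\end{enumerate}
\end{theorem}

\begin{remark}
We add some comments on these statements.
\begin{enumerate}[label=(\arabic*)]
\item Condition (c) is a finite test. Indeed, $F$ is cyclotomic exactly when its zeros in $\C^\times$ are simple, are units, and have roots of unity as quotients. If $F\mid T^e-u$, only $\Delta_1,\Delta_3,\dots,\Delta_{2e-1}$ have to be computed (Lemma \ref{lem:finite}).
\item Applying Theorem \ref{thm:A} also to $(A_{-n})_n$ gives the classification for $n\in\Z$. The only change is that in (b) and (c) the denominators must be bounded for all $n\in\Z$.
\item For $B_n=F(\eta^n)$, the unital Pisot condition of \cite{KSS} says only that $\Delta_1(F)=0$. Section \ref{sec:ex} contains unital Pisot sequences which fail each of our two conditions. This confirms the expectation in \cite[Remark 1.4]{KSS}.
\item The linear bound in Theorem \ref{thm:B}(2) is attained, and exceptional sequences must be excluded in (1); see Section \ref{sec:ex}. We do not know whether $\ell(A_n)=o(n)$ implies boundedness for every $\uA$. In general we obtain only the small exponent $c$.
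\end{enumerate}
\end{remark}

The proofs in \cite{CZ04,KSS} bound the first partial quotients of $A_n$. We argue differently. A short period forces $B_n$ to divide $\eta^k-1$ for a small $k$, and we determine when this can happen. For $k=O(n)$ we use the theorem of Grieve and Wang \cite{GW} on greatest common divisors, which extends work of Bugeaud--Corvaja--Zannier \cite{BCZ} and Levin \cite{Le}; compare also the bounds for multiplicative orders in \cite{CRZ}. To reach $k=n^{1+c}$ we insert auxiliary polynomials of the kind used in \cite{CZ02,Le} into a determinant argument, which is given in the appendix. The sequences that survive are analysed by a continued fraction algorithm over a non-Euclidean ring of Laurent polynomials. Expansions with power sums as partial quotients appear in \cite{CZ05}. The link between Pad\'e approximation and Toeplitz determinants is classical, and O'Dorney \cite{OD} has recently used it to explain large partial quotients of powers of ratios of consecutive Fibonacci numbers.

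\section{Period lengths and conductors}
Let $\alpha\in K\setminus\Q$. Its primitive minimal polynomial over $\Z$ has leading coefficient $\fa=\fa(\alpha)>0$ and discriminant $\ff^2d$, where $\ff=\ff(\alpha)\geq1$. For every non-Archimedean place $v$ of a number field containing $K$, we have, using Gauss's lemma,
\begin{equation}\label{eq:gauss}
\ff\sqrt d=\fa\,|\alpha-\alpha'|,\qquad |\fa|_v\max(1,|\alpha|_v)\max(1,|\alpha'|_v)=1.
\end{equation}
Let $\alpha_j$ be the complete quotients and $p_j/q_j$ the convergents of $\alpha$, so that
\begin{equation}\label{eq:prod}
|q_h\alpha-p_h|^{-1}=\alpha_1\cdots\alpha_{h+1}.
\end{equation}
We recall three classical facts. All $\alpha_j$ have discriminant $\ff^2d$. The expansion is periodic from index $j$ on if and only if $\alpha_j$ is reduced, that is, $\alpha_j>1$ and $-1<\alpha_j'<0$. The product of the $\alpha_j$ over a shortest period is the fundamental unit $\varepsilon(\alpha)>1$ of $\Z+\ff\cO_K$.

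Let $z(m)$ be the order of $\eta$ modulo $m\cO_K$, and put $k(\alpha):=z(\ff(\alpha))$. For a prime $p$ we have $z(p^s)\gg_pp^s$, and $z(p)\mid p^2-1$ if $p\nmid d$. Since $p$ divides the norm $\Nm(\eta^{z(p)}-1)$, we have $z(p)\gg\log p$, and only $O(y^2)$ primes satisfy $z(p)\le y$.

\begin{lemma}\label{lem:order}
We have $\varepsilon(\alpha)\le\eta^{k(\alpha)}$ and, with constants depending only on $K$,
\[
\frac{k(\alpha)}{\log (2\ff(\alpha))}\ll\ell(\alpha)\ll k(\alpha).
\]
\end{lemma}
\begin{proof}
Write $k,\ell,\varepsilon$ for these quantities. As $\eta^k\in\Z+\ff\cO_K$, we have $\varepsilon\le\eta^k$. Conversely, $\varepsilon^2=\eta^j$ is congruent to its conjugate modulo $\ff$, so $k\mid 2j$ and $\eta^k\le\varepsilon^4$. A reduced complete quotient satisfies $\alpha_j<\alpha_j-\alpha_j'\le\ff\sqrt d$, and $\alpha_j\alpha_{j+1}>2$. Hence $2^{\lfloor\ell/2\rfloor}\le\varepsilon\le(\ff\sqrt d)^\ell$.
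\end{proof}

We also use the following result of \v{R}ada and Starosta \cite[Theorem 1]{RS}.

\begin{theorem}\label{thm:mob}
If $\beta$ is the image of $\alpha$ under the M\"obius transformation of an integer matrix $N$ with $0<|\det N|\le D$, then $\ell(\beta)\asymp_D\ell(\alpha)$.
\end{theorem}

In particular, if $\uA$ has bounded denominators, then
\begin{equation}\label{eq:AB}
\ell(A_n)\asymp\ell(B_n)\qquad(n\geq0).
\end{equation}
Whenever $A_n\notin\Q$, we abbreviate $\ff_n:=\ff(A_n)$ and $k_n:=k(A_n)$. Since $\log (2\ff_n)\ll n$, Lemma \ref{lem:order} gives
\begin{equation}\label{eq:lower}
\ell(A_n)\gg k_n/n.
\end{equation}

\section{Linear recurrences dividing $\eta^k-1$}
Let $L\subseteq\C$ be a Galois number field containing $K$ and the roots of $\uA$. We normalize its absolute values so that the product formula holds, and write $h$ for the logarithmic height. By $S$ we denote the set of places of $L$ above $\infty$ and finitely many primes, and by $\cO_S$ the ring of $S$-integers. Put $|x|_S:=\prod_{v\in S}|x|_v$, so that $|x|_S\geq1$ for non-zero $x\in\cO_S$.

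\begin{lemma}\label{lem:tame}
If $L$ contains exactly $w$ roots of unity, then every subsequence $(A_{2wn+j})_n$ is tame. If $\uA$ is tame, then $\Gamma$ has a basis $\gamma_1=\eta,\gamma_2,\dots,\gamma_r$.
\end{lemma}
\begin{proof}
The group attached to the subsequence consists of elements $g=\delta^{2w}\eta^i$ with $\delta\in L^\times$. If $g$ is negative or a root of unity, then $g/\bar g$ is a root of unity, and hence so is $\delta/\bar\delta\in L$. Then $\delta^w$ is real and $g>0$, which leaves only $g=1$.

Now let $\uA$ be tame, and suppose that $\delta\in\Gamma$ has a non-trivial power in $\eta^\Z$. For $\sigma\in\mathrm{Gal}(L/K)$, the quotient $\sigma(\delta)/\delta\in\Gamma$ is a root of unity, so $\delta\in K$. Thus $\delta$ is a totally positive unit. Therefore $\Gamma/\eta^\Z$ is torsion-free.
\end{proof}

A recurrence is \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. The next theorem follows from Evertse's theorem on sums of $S$-units \cite[Theorem 2]{Ev}; see \cite[Theorem 3.1 and Appendix A]{KSS}. The assumption $M_v>1$ made there is removed by multiplying the sequence with a geometric progression.

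\begin{theorem}\label{thm:growth}
Let $(u_n)_n$ be a non-zero, non-degenerate linear recurrence with values and roots in $L$, let $v$ be a place of $L$, and let $M_v$ be the largest $v$-adic absolute value of a root. Then $u_n\ne0$ for large $n$, and $\log|u_n|_v=n\log M_v+o(n)$.
\end{theorem}

We need the following form of \cite[Theorem 1.2]{GW}. Here
$\log\gcd(a,b)=-\sum_v\min\{0,\log\max(|a|_v,|b|_v)\}$, with the sum over all places of $L$.

\begin{theorem}[Grieve and Wang]\label{thm:GW}
For $n$ in an infinite set, let $\mathbf u_n\in(\cO_S^\times)^s$, and let $H_n$ be the largest height of a coordinate of $\mathbf u_n$. Let $\phi_n,\psi_n\in L[x_1,\dots,x_s]$ be coprime, of fixed positive degrees and of heights $o(H_n)$, with $\psi_n(0)\neq0$. Let $\epsilon>0$. Then, along some infinite subset, either
$\log\gcd(\phi_n(\mathbf u_n),\psi_n(\mathbf u_n))<\epsilon H_n$, or $h(\mathbf u_n^{\mathbf e})=o(H_n)$ for a fixed non-zero $\mathbf e\in\Z^s$.
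\end{theorem}

The first proposition deals with recurrences which involve more than the powers of $\eta$.

\begin{prop}\label{prop:high}
Let $\gamma_1=\eta,\gamma_2,\dots,\gamma_r$ be multiplicatively independent $S$-units. Let $f\in\cO_S[t,x_1,\dots,x_r]$ be irreducible over $L$, of positive degree in $x_2$, and not divisible by $x_2$. Put $G_n:=f(n,\gamma_1^n,\dots,\gamma_r^n)$. For large $n$, let $\kappa_n$ be the least $k\geq1$ such that $G_n$ divides $\eta^k-1$ in $\cO_S$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa_n/n\to\infty$;
\item there is $c>0$ such that $\kappa_n>X^{1+c}$ for all but $O(X^{1-c})$ integers $n\in[X,2X]$.
\end{enumerate}
\end{prop}
\begin{proof}
The recurrence $(G_n)_n$ is non-degenerate and has at least two roots. So $\sum_{v\in S}\log M_v$, the height of the projective point formed by its roots, is positive. By Theorem \ref{thm:growth} there is $c_0>0$ with
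\begin{equation}\label{eq:size}
\log|G_n|_S\geq c_0n\quad\text{for large }n.
\end{equation}
In particular, $\log\gcd(G_n,g)\geq c_0n$ for every multiple $g$ of $G_n$ in $\cO_S$.

Suppose that $\kappa_n=O(n)$ along an infinite set. Apply Theorem \ref{thm:GW} to $f(n,\bx)$ and $y-1$ at the points $(\gamma_1^n,\dots,\gamma_r^n,\eta^{\kappa_n})$, with $\epsilon$ small. The first alternative is excluded. The $\gamma_i$ are independent, so the second gives $q\kappa_n=an+o(n)$ along an infinite subset, with fixed integers $q\geq1$ and $a\geq0$. Moreover $a\geq1$, because $c_0n\le\log|\eta^{\kappa_n}-1|_S\ll\kappa_n$.

Now put $\psi_n:=\eta^{q\kappa_n-an}x_1^a-1$, which has height $o(n)$. The coefficients of $f$, as a polynomial in $x_2,\dots,x_r$, have no common factor in $L[t,x_1]$, and so they have finitely many common zeros. Hence $f(n,\bx)$ and $\psi_n$ are coprime for large $n$. At the points $(\gamma_1^n,\dots,\gamma_r^n)$ both alternatives of Theorem \ref{thm:GW} fail, the first because $G_n\mid\eta^{q\kappa_n}-1$ and the second by independence. This proves (a). Part (b) is proved in Appendix \ref{app}.
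\end{proof}

If only powers of $\eta$ occur, an elementary argument gives more.

\begin{prop}\label{prop:one}
Suppose that $B_n=f(n,\eta^n)$, where $f=\sum_{|i|\le m}f_i(t)T^i\in K[t,T^{\pm1}]$ with $m\geq1$ and $f_m\ne0$. Let $\nu$ be the degree of $f$ in $t$. There is $c>0$ such that every large $n$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k_n\geq cn^2/\log(2n^\nu)$;
\item $f(n,T)$ divides $\eta^bT^a-1$ in $K[T^{\pm1}]$, for some integers $a\geq1$, $b$ and $1\le q\le8$ with $an+b=qk_n$.
\end{enumerate}
If \textup{(b)} holds for infinitely many $n$, then $f=\rho(t)F(T)$ with $\rho\in\Z[t]$ and $F$ cyclotomic.
\end{prop}
\begin{proof}
Since $B_n'=-B_n$, we have $f_{-i}=-f_i'$. Fix an integer $C\geq1$ such that $Cf$ has coefficients in $\cO_K$. Let $\Pi:=CT^mf(n,T)$, a polynomial of degree $2m$ with leading coefficient $\lambda:=Cf_m(n)$. Write $\|\cdot\|$ for the largest absolute value of the coefficients of a polynomial and of their conjugates. Then $\|\Pi\|\ll n^\nu$.

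By Dirichlet's theorem there are $1\le q\le8$ and $a\geq0$ such that $b:=qk_n-an$ satisfies $|b|\le n/8$. If (a) fails and $c$ is small, then $(2\|\Pi\|)^a\le\eta^{n/8}$. In $\cO_K[T]$, the polynomial $\lambda^jT^j$ is congruent modulo $\Pi$ to some $Z_j$ with $\deg Z_j<2m$ and $\|Z_j\|\le(2\|\Pi\|)^j$, as one sees by induction on $j$. So $Z:=\eta^bZ_a-\lambda^a$ satisfies
\[
Z\equiv\lambda^a(\eta^bT^a-1)\pmod\Pi,\qquad\deg Z<2m,\qquad\|Z\|\le2\eta^{n/4}.
\]
By \eqref{eq:gauss}, the number $\Pi(\eta^n)=C\eta^{mn}B_n$ divides $C\sqrt d\,\ff_n$ in $\cO_K$. Hence it divides $C\sqrt d(\eta^{qk_n}-1)$, and therefore also $C\sqrt d\,Z(\eta^n)$. But
\[
|\Nm(\Pi(\eta^n))|=C^2B_n^2\gg\eta^{2mn},\qquad|\Nm(Z(\eta^n))|\ll\|Z\|^2\eta^{(2m-1)n}\ll\eta^{(2m-1/2)n}.
\]
Thus $Z(\eta^n)=0$ for large $n$. If $Z$ were non-zero, its leading coefficient would have absolute value at least $\|Z\|^{-1}$, and its zeros would be bounded by $1+\|Z\|^2<\eta^n$. So $Z=0$. Finally $a\neq0$, since otherwise $\Pi$ would divide a non-zero constant. This gives (b).

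When (b) holds, the monic polynomial $\Pi/\lambda$ lies in $\cO_K[T]$ and all its zeros have the same absolute value. Its constant term $-f_m'(n)/f_m(n)$ is bounded for large $n$. The same holds for the conjugate polynomial. So there are finitely many possibilities for $\Pi/\lambda$. If one of them occurs infinitely often, then $f=f_m(t)F_1(T)$ with $F_1$ cyclotomic. Then $f_m'=-f_{-m}$ is proportional to $f_m$, so $f_m$ is a constant multiple of a polynomial in $\Z[t]$.
\end{proof}

\section{Continued fractions of Laurent polynomials}
Let $*$ be the involution of $K(T)$ which conjugates the coefficients and sends $T$ to $T^{-1}$. Then $\xi(\eta^n)'=\xi^*(\eta^n)$. We expand elements of $K(T)$ in $K((T^{-1}))$ and write $\deg$ for the highest exponent, so that $|\xi(\eta^n)|\asymp\eta^{n\deg\xi}$ for $\xi\ne0$ and large $n$. Put
\[
R:=\{P\in K[T^{\pm1}]:P^*=P\}.
\]
For $P\in R$, the numbers $P(\eta^n)$ are rational with bounded denominators. The elements of $R$ of degree at most $0$ are the rational constants.

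In this section $F\in K[T^{\pm1}]$ is non-constant and $F^*=-F$. We try to expand $\xi_0:=F$ into a continued fraction over $R$. Given $\xi_i$, there are unique $a\in R$ without constant term and $\theta\in K$ such that
\begin{equation}\label{eq:step}
\xi_i=a+\theta+O(T^{-1}).
\end{equation}
If $\theta\notin\Q$, the algorithm \emph{stops at step $i$}. Otherwise we put $a_i:=a+\theta\in R$ and $\xi_{i+1}:=1/(\xi_i-a_i)$. This makes sense because $\xi_i^*\neq\xi_i$. All $\xi_i$ have positive degree. Define $P_i,Q_i\in R$ by the usual recursion, starting from $(P_{-2},Q_{-2})=(0,1)$ and $(P_{-1},Q_{-1})=(1,0)$, and put $\delta_i:=Q_iF-P_i$. Then
\begin{equation}\label{eq:deg}
\deg Q_i=\sum_{j=1}^i\deg\xi_j\quad(i\geq0),\qquad\delta_i=\frac{(-1)^i}{\xi_1\cdots\xi_{i+1}}\quad(i\geq-1).
\end{equation}

\begin{lemma}\label{lem:toeplitz}
The algorithm never stops if and only if $F$ is balanced.
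\end{lemma}
\begin{proof}
We first show that $\Delta_{2N+1}(F)=0$ if and only if there are $P,Q\in R$ with
\begin{equation}\label{eq:dir}
Q\neq0,\qquad\deg Q\le N,\qquad\deg(QF-P)<-N.
\end{equation}
The determinant vanishes exactly when there is a non-zero $Q\in K[T^{\pm1}]$, with exponents in $[-N,N]$, such that $QF$ has no exponent in $[-N,N]$. Replacing $Q$ by $Q+Q^*$ or $\sqrt d(Q-Q^*)$, we may take $Q\in R$. Then $QF=H-H^*$, where $H$ collects the terms with exponent greater than $N$, and $P:=H+H^*$ satisfies \eqref{eq:dir}. Conversely, if \eqref{eq:dir} holds and $\delta:=QF-P$, then $2QF=\delta-\delta^*$ has no exponent in $[-N,N]$.

Suppose that the algorithm never stops. Given $N\geq0$, choose $i$ with $\deg Q_i\le N<\deg Q_{i+1}$. By \eqref{eq:deg}, the pair $(P_i,Q_i)$ satisfies \eqref{eq:dir}. So $F$ is balanced.

Suppose that it stops at step $i$, with $a,\theta$ as in \eqref{eq:step}. Put $N:=-\deg\delta_{i-1}$ and
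\[
\tilde P:=aP_{i-1}+P_{i-2},\qquad\tilde Q:=aQ_{i-1}+Q_{i-2},\qquad\tilde\delta:=\tilde QF-\tilde P.
\]
Then $Q_{i-1}$ and $\tilde Q$ have degree at most $N$, and $\tilde\delta=(a-\xi_i)\delta_{i-1}=(-\theta+O(T^{-1}))\delta_{i-1}$. Assume that $(P,Q)$ satisfies \eqref{eq:dir}, and put $\delta:=QF-P$. Since $P_{i-1}\tilde Q-\tilde PQ_{i-1}=\pm1$, we can write $(P,Q)=x(P_{i-1},Q_{i-1})+y(\tilde P,\tilde Q)$ with $x,y\in R$, namely
\[
x=\pm(Q\tilde\delta-\tilde Q\delta),\qquad y=\pm(Q\delta_{i-1}-Q_{i-1}\delta).
\]
These have degree at most $0$, so they are rational numbers, not both zero. As $\theta$ is irrational, $\delta=(x-y\theta+O(T^{-1}))\delta_{i-1}$ has degree $-N$, contrary to \eqref{eq:dir}. Hence $\Delta_{2N+1}(F)\neq0$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $F\mid T^e-u$ and $\Delta_{2N+1}(F)=0$ for $0\le N<e$, then $F$ is balanced.
\end{lemma}
\begin{proof}
Put $E:=T^e/u$. Then $E\equiv E^*\equiv1$ modulo $F$. Let $(P,Q)$ satisfy \eqref{eq:dir}, and put $\tilde\delta:=(QF-P)E^*$. Then $\tilde Q:=(\tilde\delta-\tilde\delta^*)/(2F)$ and $\tilde P:=-(\tilde\delta+\tilde\delta^*)/2$ lie in $R$. We have $\tilde QF-\tilde P=\tilde\delta$ and $\deg\tilde Q=\deg Q+e$. So \eqref{eq:dir} is solvable for $N+e$.
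\end{proof}

We now specialize the algorithm at $T=\eta^n$.

\begin{prop}\label{prop:unbal}
If $F$ is not balanced, then $\ell(F(\eta^n))\gg n$ for all large $n$.
\end{prop}
\begin{proof}
Let the algorithm stop at step $i$, with $a,\theta$ as in \eqref{eq:step}, and put $\beta:=(\xi_i-a)(\eta^n)$. Applying Theorem \ref{thm:mob} $i+1$ times gives $\ell(F(\eta^n))\asymp\ell(\beta)$.

If $b\in R$ has the same leading term as $\xi_j$, then $\deg(\xi_j^*-b)>0$. For $j=0$ this holds because $F^*=-F$. For $j\geq1$ it holds because $\xi_j^*=1/(\xi_{j-1}^*-a_{j-1})$ has negative degree, by induction. Consequently
\[
\beta=\theta+O(\eta^{-n}),\qquad|\beta'|\to\infty.
\]
In particular $\beta\neq\theta$ for large $n$. The conjugate of $\beta_1$ tends to $0$, so $\beta_2'<0$ and $\beta_3$ is reduced. Hence, from some index $j_0$ which is independent of $n$, the expansions of $\beta$ and $\theta$ both have the period $\ell(\beta)\ell(\theta)$. As $\beta\ne\theta$, they differ at an index below $j_0+\ell(\beta)\ell(\theta)$. On the other hand, $\theta$ has bounded partial quotients, so the estimate $\beta-\theta=O(\eta^{-n})$ forces the first $\gg n$ partial quotients to agree. Thus $\ell(\beta)\gg n$.
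\end{proof}

\begin{prop}\label{prop:bal}
If $F$ is cyclotomic, then $\ell(F(\eta^n))\ll n$. If $F$ is cyclotomic and balanced, then $\ell(F(\eta^n))$ is bounded for $n\geq0$.
\end{prop}
\begin{proof}
Let $n$ be large and $\alpha:=F(\eta^n)$. We may assume $\alpha>1$, replacing $F$ by $-F$ if necessary. Since $F\mid T^e-u$, it divides $T^{2e}-u^2=T^{2e}-\eta^b$ for some $b$. The number $\fa(\alpha)$ is bounded, so by \eqref{eq:gauss} there is a fixed integer $D\geq1$ with $\ff(\alpha)\mid D(\eta^{2en-b}-1)$. Put $g:=\eta^{z(D)(2en-b)}$. Then $g\equiv1$ modulo $D$, so $D(g-1)$ divides $g^D-1$, and so does $\ff(\alpha)$. Therefore $k(\alpha)\le Cn$ for a fixed integer $C$. The first claim follows from Lemma \ref{lem:order}.

Now let $F$ be balanced, so that the algorithm does not stop. For $0\le j\le C$, write $P_j(\eta^n)/Q_j(\eta^n)=p/q$ in lowest terms. Then $q\ll|Q_j(\eta^n)|$, and \eqref{eq:deg} gives
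\begin{equation}\label{eq:conv}
|q\alpha-p|\ll\eta^{-n\deg Q_{j+1}}=o(1/q).
\end{equation}
By Legendre's theorem, $p/q$ is a convergent of $\alpha$, say of index $h_j$. Put $h_{-1}:=-1$. Since $P_jQ_{j-1}-P_{j-1}Q_j=\pm1$, the determinant formed by the convergents of indices $h_{j-1}$ and $h_j$ is bounded independently of $n$. Its absolute value is at least $|h_j-h_{j-1}|-1$. So $h:=h_C$ is bounded.

As $\alpha'=-\alpha<-1$, the complete quotient $\alpha_1$ is reduced, and $\alpha_1\cdots\alpha_{\ell(\alpha)}=\varepsilon(\alpha)\le\eta^{Cn}$. But \eqref{eq:prod} and \eqref{eq:conv} give $\alpha_1\cdots\alpha_{h+1}\gg\eta^{(C+1)n}$. Hence $\ell(\alpha)\le h$ for large $n$.
\end{proof}

\section{Proof of the main results}
Let $\uA$ be tame with $\uB\neq0$. Then $\uA$, $\uA'$ and $\uB$ are non-degenerate, with roots in $\Gamma$, and $B_n\neq0$ for large $n$. The roots of $\uB$ are permuted by $\mathrm{Gal}(L/\Q)$, because $B_n/\sqrt d\in\Q$. We first dispose of the denominators.

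\begin{lemma}\label{lem:den}
Suppose that the roots of $\uB$ lie in a single coset of $\eta^\Z$. Then either $\ell(A_n)\geq e^{cn}$ for some $c>0$ and all large $n$, or $\uA$ has bounded denominators and the roots of $\uB$ lie in $\eta^\Z$.
\end{lemma}
\begin{proof}
Let $v$ be a place of $L$ above a prime $p$. All roots of $\uB$ have the same $v$-adic absolute value $\beta$. Let $M$ be the maximum of $1$ and the $v$-adic absolute values of the roots of $\uA$, and define $M'$ likewise for $\uA'$. By \eqref{eq:gauss} and Theorem \ref{thm:growth},
\[
\log|\ff_n|_v=n\log\frac{\beta}{MM'}+o(n).
\]
If $\beta<MM'$, then $p^s\mid\ff_n$ with $s\gg n$. Then $k_n\gg p^s$, and \eqref{eq:lower} gives the first alternative.

So assume that $\beta\geq MM'$ for every non-Archimedean $v$. A root $\gamma$ of $\uB$ is a root of $\uA$ or of $\uA'$. If $\sigma\in\mathrm{Gal}(L/\Q)$ is non-trivial on $K$, then $\sigma(\gamma)$ is a root of $\uB$ and of the other of these two sequences. Thus $M,M'\geq\max(1,\beta)$, which forces $\beta=M=M'=1$. Hence the roots of $\uA$ are algebraic integers, so $\uA$ has bounded denominators, and $\gamma$ is a unit. For $\sigma\in\mathrm{Gal}(L/K)$ we have $\sigma(\gamma)=\gamma\eta^j$, and $j=0$ because $\sigma$ has finite order. So $\gamma$ is a unit of $K$, and it is totally positive by tameness.
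\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We distinguish two cases.
\smallskip

\textit{Case $\mathbf A$: The roots of $\uB$ meet several cosets of $\eta^\Z$.} Only assertion (1) applies here. With the basis of Lemma \ref{lem:tame}, write $B_n=\delta^ng(n,\gamma_1^n,\dots,\gamma_r^n)$, where $\delta\in\Gamma$ and $g\in L[t,\bx]$ is divisible by no $x_i$. After renumbering $\gamma_2,\dots,\gamma_r$, the polynomial $g$ has an irreducible factor $f$ of positive degree in $x_2$. Choose $S$ so that $\sqrt d$ and the $\gamma_i$ are $S$-units, and so that all $A_n,A_n'$ and the coefficients of $f$ and $g/f$ are $S$-integers. By \eqref{eq:gauss}, $\fa(A_n)$ is an $S$-unit. In the notation of Proposition \ref{prop:high}, we then have in $\cO_S$
\[
G_n\mid B_n\mid\ff_n\mid\eta^{k_n}-1.
\]
So $k_n\geq\kappa_n$. Now (1) follows from that proposition and \eqref{eq:lower}, after summing over dyadic intervals and decreasing $c$.
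\smallskip

\textit{Case $\mathbf B$: The roots of $\uB$ lie in one coset.} In the first alternative of Lemma \ref{lem:den} the lower bounds all hold, and the upper bound in (2) is not at issue: if $F$ is cyclotomic and the denominators are bounded, that bound follows from \eqref{eq:AB} and Proposition \ref{prop:bal}. So we may assume that $\uA$ has bounded denominators and that $B_n=f(n,\eta^n)$ with $f\in K[t,T^{\pm1}]$. If $f$ does not involve $T$, it is a constant multiple of a polynomial in $\Z[t]$.
\smallskip

\textit{Step $\mathbf{B.1}$: $f$ is not of the form $\rho(t)F(T)$ with $\rho\in\Z[t]$ and $F$ cyclotomic.} Then $f$ involves $T$, and alternative (a) of Proposition \ref{prop:one} holds for all large $n$. By \eqref{eq:lower}, $\ell(A_n)\gg n/\log n$, and $\ell(A_n)\gg n$ if $f$ does not involve $t$. This proves (1) and (2) in this situation.
\smallskip

\textit{Step $\mathbf{B.2}$: $f=F(T)$ is cyclotomic.} As $\uA$ is outside the classes (b) and (c), $F$ is non-constant and not balanced. Also $F^*=-F$. By \eqref{eq:AB} and Propositions \ref{prop:unbal} and \ref{prop:bal}, we get $\ell(A_n)\asymp n$.
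\smallskip

It remains to prove (3) for $f=\rho(t)F(T)$ with $\rho\in\Z[t]$ non-constant and $F$ cyclotomic. By \eqref{eq:gauss}, there is a fixed integer $C\geq1$ with $\rho(n)\mid C\ff_n$. Let $\mathcal P$ be the set of primes $p\nmid Cd$ modulo which $\rho$ has a zero but does not vanish identically. For $p\in\mathcal P$, the order $z(p)$ is prime to $p$, and
\begin{equation}\label{eq:zp}
p\mid\rho(n)\ \Longrightarrow\ z(p)\mid k_n.
\end{equation}
By Chebotarev's theorem $\mathcal P$ has positive density among the primes. Hence $z(p)\geq p^{1/3}$ for infinitely many $p\in\mathcal P$. Given an integer $n_1$ and such a prime, we can choose $n$ with
\begin{equation}\label{eq:choice}
p\mid\rho(n),\qquad n\equiv n_1\pmod{z(p)},\qquad p\le n\le2p\,z(p)\le2z(p)^4.
\end{equation}

\textit{Step $\mathbf{B.3}$: $F$ is constant.} Here $\log(2\ff_n)\ll\log n$, so $\ell(A_n)\gg k_n/\log n$. For the integers \eqref{eq:choice} this gives $\ell(A_n)\gg n^{1/5}$. If $\ell(A_n)$ is bounded and $n\le X$, then $k_n\ll\log X$. So $\rho(n)$ divides one of $O(\log X)$ non-zero integers $C\,\Nm(\eta^k-1)$ of size $X^{O(1)}$. By the divisor bound there are only $X^{o(1)}$ such $n$.
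\smallskip

\textit{Step $\mathbf{B.4}$: $F$ is not constant.} The pairs $(a,b)\in\Z^2$ with $\eta^bT^a\equiv1$ modulo $F$ form a non-zero group which contains no $(0,b)$ with $b\neq0$. So it has a generator $(a_0,b_0)$ with $a_0\geq1$. By Proposition \ref{prop:one}, every large $n$ satisfies
\begin{equation}\label{eq:alt}
k_n\gg n^2/\log n\qquad\text{or}\qquad qk_n=j(a_0n+b_0)\ \text{ with }1\le q\le8,\ j\geq1.
\end{equation}
Fix $n_1$ with $a_0n_1+b_0\ne0$, and take $n$ as in \eqref{eq:choice}. In the second case of \eqref{eq:alt}, $z(p)$ divides $j(a_0n_1+b_0)$, so $j\gg z(p)\gg n^{1/4}$. In both cases \eqref{eq:lower} gives $\ell(A_n)\gg n^{1/4}$.

Finally, let $\ell(A_n)$ be bounded on a set $\cN$. By \eqref{eq:lower} and \eqref{eq:alt}, there is a fixed $J\geq1$ with $k_n\mid J(a_0n+b_0)$ for all large $n\in\cN$. Let $y<y'$, and let $p$ run over $\mathcal P\cap(y,y']$. Either no such $p$ divides $\rho(n)$, or by \eqref{eq:zp} one of them satisfies both $p\mid\rho(n)$ and $z(p)\mid J(a_0n+b_0)$. So the upper density of $\cN$ is at most
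\[
\prod_p\Bigl(1-\frac1p\Bigr)+\sum_p\frac{Ja_0\deg\rho}{p\,z(p)}.
\]
The product tends to $0$ as $y'\to\infty$. Since $z(p)\gg\log p$, the sum tends to $0$ as $y\to\infty$, uniformly in $y'$. Hence $\cN$ has density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (i) implies (ii) and (iii). By Theorem \ref{thm:B}, each of (ii) and (iii) implies (iv). In class (a) we have $\ell(A_n)=0$. In class (b), statement (i) follows from \eqref{eq:AB}, and in class (c) from \eqref{eq:AB} and Proposition \ref{prop:bal}.
\end{proof}

\section{Examples}\label{sec:ex}
We write $\varphi=(1+\sqrt5)/2$, and $\mathsf F_n,\mathsf L_n$ for the Fibonacci and Lucas numbers. For $K=\Q(\sqrt5)$ we have $\eta=\varphi^2$.

\begin{example}\label{ex:1}
If all exponents of $F$ are odd multiples of one integer $j\geq1$, then $F$ is balanced. Indeed, a non-zero term of $\Delta_s(F)$ would express $0$ as a sum of $s$ such exponents. For $\lambda\in K^\times$, the sequence $A_n=\lambda\eta^{jn}$ has $F=\lambda T^j-\lambda'T^{-j}$. So its period length is bounded if $\lambda/\lambda'$ is a unit, and is $\gg n$ otherwise. For instance, $(3+\sqrt2)(3+2\sqrt2)^n$ lies in the third class of \cite{KSS} and has period length $\gg n$.
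\end{example}

\begin{example}
The sequence $A_n=\sqrt5\,\mathsf L_{4n}(\mathsf L_{2n}+1)$ also lies in that class. Here
\[
F=2\sqrt5\,(T^2+T^{-2})(T+1+T^{-1})
\]
divides $T^{24}-1$, and $\Delta_1(F)=0$, but $\Delta_3(F)=2(2\sqrt5)^3$. Hence $\ell(A_n)\asymp n$. In contrast, for $n\geq1$,
\[
\sqrt5\,\mathsf L_{6n}(\mathsf L_{2n}+1)=\Bigl[x;\overline{\tfrac12\mathsf F_{2n}(\mathsf L_{2n}-1),\,2x}\Bigr],\qquad x=5\mathsf F_{6n}(\mathsf L_{2n}+1).
\]
To see this, note that the square of the left side is $x^2+20(\mathsf L_{2n}+1)^2$, and that $\mathsf F_{6n}=\mathsf F_{2n}(\mathsf L_{2n}^2-1)$. So $\sqrt5(T^3+T^{-3})(T+1+T^{-1})$ is balanced, although it is not of the type in Example \ref{ex:1}.
\end{example}

\begin{example}
For $A_n=\varphi^{2n+1}+\varphi^{6n+5}$ we find
\[
F=(\varphi^3T^2+\varphi^{-3}T^{-2})(\varphi^2T+\varphi^{-2}T^{-1}).
\]
Its zeros have two different absolute values, so $F$ is not cyclotomic and $\ell(A_n)\gg n$. This shows that \cite[Proposition 6.1]{KSS}, on sums $\alpha^{r(n)}+\alpha^{s(n)}$, does not hold in the stated generality. The identity $x_2(n)=x_0(n)$ in its proof requires $s(n)=3r(n)$.
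\end{example}

\begin{example}
The sequence $A_n=n\sqrt5$ is exceptional. Its period length does not tend to infinity, because the values $\mathsf F_{2m}\sqrt5=\eta^m-\eta^{-m}$ form a sequence of class (c).
\end{example}

\appendix
\section{A determinant argument}\label{app}
We prove Proposition \ref{prop:high}(b) and keep its notation. The first lemma is a version of the $p$-adic bound of van der Poorten and Schlickewei \cite{PS}.

\begin{lemma}\label{lem:zeros}
There is $C_0=C_0(L,S)$ with the following property. Let $u(n)=\sum_ip_i(n)\delta_i^n$ be a non-empty sum with non-zero $p_i\in L[t]$ and $\delta_i\in\cO_S^\times$, such that no $\delta_i/\delta_j$ with $i\ne j$ is a root of unity. Put $D:=\sum_i(1+\deg p_i)$. Then $u$ has at most $C_0D$ zeros in $\Z$.
\end{lemma}
\begin{proof}
Fix a prime $p$ below no place of $S$, an embedding $L\subseteq\overline{\Q}_p$, and $M\geq1$ with $|\delta^M-1|_p\le p^{-2}$ for all $S$-units $\delta$. The numbers $\lambda_i:=\log_p\delta_i^M$ are distinct, and $|\lambda_i|_p\le p^{-2}$. For $0\le j<M$, the function $U(x):=u(j+Mx)$ extends to a non-zero analytic function on $\Z_p$, which is annihilated by $\prod_i(\frac{\mathrm d}{\mathrm dx}-\lambda_i)^{1+\deg p_i}$. Put $m:=\max_{s<D}|U^{(s)}(0)|_p>0$. By induction, $|U^{(s)}(0)|_p\le mp^{-2(s-D+1)}$. As $p^{-s}\le|s!|_p\le1$, the Taylor coefficients of index at least $2D$ are smaller than $m$, while some coefficient of index below $D$ is at least $m$. By Strassmann's theorem $U$ has at most $2D$ zeros. So $C_0=2M$ suffices.
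\end{proof}

\begin{lemma}\label{lem:det}
Let $X$ be large and $\cN\subseteq[X,2X]\cap\Z$. Let $\mu_1,\dots,\mu_D\colon\cN\to\cO_S\setminus\{0\}$ and real numbers $\lambda_{jv}$ satisfy, for $v\in S$ and $n\in\cN$,
\[
\bigl|\log|\mu_j(n)|_v-\lambda_{jv}\bigr|\le V,\qquad|\lambda_{jv}|\le E,\qquad\sum_{v\in S}\lambda_{jv}=0.
\]
For $1\le l\le D'$, let $\psi_l=\sum_jc_{lj}\mu_j$, where $c_{lj}\in\cO_S$ and $|c_{lj}|_v\le\exp(h_l)$ for $v\in S$, with $h_l\geq0$. Suppose that $G_n\mid\psi_l(n)$ for all $l$ and all $n\in\cN$. If the functions $\psi_l$ on $\cN$ are linearly independent over $L$, then
\begin{equation}\label{eq:det}
X\ll V+\log D+\frac1{D'}\sum_lh_l+\frac{D-D'}{D'}E.
\end{equation}
\end{lemma}
\begin{proof}
Choose $n_1,\dots,n_{D'}\in\cN$ with $\Delta:=\det(\psi_l(n_i))\neq0$. It is divisible by $\prod_iG_{n_i}$, so $\log|\Delta|_S\geq c_0XD'$ by \eqref{eq:size}. By multilinearity, $\Delta$ is a sum of at most $D^{2D'}$ terms $\pm\prod_lc_{l,j(l)}\mu_{j(l)}(n_{\pi(l)})$, with $\pi$ a permutation and $l\mapsto j(l)$ injective. Hence, for $v\in S$,
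\[
\log|\Delta|_v\le\sum_lh_l+\sum_{j=1}^D\lambda_{jv}+(D-D')E+D'V+O(D'\log D).
\]
Now sum over $v\in S$.
\end{proof}

We shall apply the lemma to monomials $\mu_j$, each of which is a power of $n$ times an $S$-unit. The number $\lambda_{jv}$ will be the logarithm of the $v$-adic absolute value of this $S$-unit at one fixed element of $\cN$.

\begin{proof}[Proof of Proposition \ref{prop:high}\textup{(b)}]
Let $c>0$ be small, let $X$ be large in terms of $c$, and put $Y:=\lceil X^c\rceil$, so that $\log X\le Y$. Implied constants do not depend on $c$. In particular, any quantity $Y^{O(1)}$ below is less than $X^{1/10}$ once $c$ is small enough. Let $d_0$ be the total degree of $f$, and write $\bg^n:=(\gamma_1^n,\dots,\gamma_r^n)$. We assume that $\kappa_n\le XY$ for at least $X/Y$ integers $n\in[X,2X]$ and derive a contradiction.
\smallskip

\textit{Step 1: Many points $(n,\bg^n,\eta^{\kappa_n})$ lie on a hypersurface of small degree.} Among these integers there is a set $\cN_1$ with $|\cN_1|\gg X/Y^8$ on which $n$ and $\kappa_n$ vary by at most $X/Y^3$. Put $N:=Y^2$. Let $\mu$ run over the monomials in $t,\bx$ with all exponents below $N$. Consider the $D_1:=(Y+1)N^{r+1}$ monomials $\mu y^s$, $0\le s\le Y$, evaluated at $(n,\bg^n,\eta^{\kappa_n})$. Lemma \ref{lem:det} applies with $V\ll X/Y$ and $E\ll NX$. As the $\psi_l$ we take
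\[
\mu(y^s-1)\quad(1\le s\le Y),\qquad\mu f\quad(\text{all exponents of $\mu$ below }N-d_0).
\]
These polynomials are linearly independent, as one sees by first putting $y=1$. Their values are divisible by $G_n$, and $h_l=O(1)$. Their number $D'$ satisfies $D'\geq YN^{r+1}$ and $D_1-D'\ll N^r$. So the right side of \eqref{eq:det} is $O(X/Y)$, and \eqref{eq:det} fails. Therefore some non-zero $\Phi=\sum_s\Phi_s(t,\bx)y^s$ in the span of our monomials satisfies
\begin{equation}\label{eq:Phi}
\sum_s\Phi_s(n,\bg^n)\,\eta^{s\kappa_n}=0\qquad(n\in\cN_1).
\end{equation}

\textit{Step 2: Many points $(n,\kappa_n)$ lie on a line.} Here $|\cdot|$ is the complex absolute value, and $\|p\|$ is the largest absolute value of a coefficient of $p$. For $\Phi_s\ne0$, write $\Phi_s=\sum_\bj p_{s\bj}(t)\bx^\bj$, and put
\[
u_s(n):=\Phi_s(n,\bg^n),\qquad\tau_s(n):=\max_{\bj}\bigl(\log\|p_{s\bj}\|+n\log|\bg^\bj|\bigr),
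\]
where $\bg^\bj=\prod_i\gamma_i^{j_i}$. Clearly $\log|u_s(n)|\le\tau_s(n)+O(N\log X)$. Let $H:=N^{r+1}Y^{10}$. We claim that, if $W$ is a sufficiently large fixed power of $Y$, then each interval $[n_0,n_0+H)$ with $n_0\in[X,2X]\cap\Z$ contains at most $C_0N^{r+1}$ integers with
\begin{equation}\label{eq:bad}
\log|u_s(n)|<\tau_s(n)-W.
\end{equation}
Suppose that there are more, and write them as $n_0+m$. By Lemma \ref{lem:zeros}, the corresponding vectors $(m^i\bg^{m\bj})_{i,\bj}$, with all indices in $[0,N)$, span $L^{N^{r+1}}$. Choose a basis among them. The entries of the resulting matrix have height $Y^{O(1)}$, and hence so do the entries of its inverse. Also $\tau_s$ varies by $Y^{O(1)}$ on the interval. Solving for the coefficients of the function $m\mapsto u_s(n_0+m)$, we obtain for every $\bj$
\[
\|p_{s\bj}(n_0+t)\|\,|\bg^\bj|^{n_0}\le\exp\bigl(\tau_s(n_0)-W+Y^{O(1)}\bigr).
\]
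But $\|p_{s\bj}\|\le N(1+n_0)^N\|p_{s\bj}(n_0+t)\|$. Taking the maximum over $\bj$ gives $W\le Y^{O(1)}$, with an exponent independent of $W$. This proves the claim.

Thus only $O(X/Y^9)$ integers of $[X,2X]$ satisfy \eqref{eq:bad} for some $s$. So for at least half of the $n\in\cN_1$, we have $\log|u_s(n)|=\tau_s(n)+O(W)$ for all $s$ with $\Phi_s\neq0$. For such $n$, the two largest terms in \eqref{eq:Phi} differ in absolute value by a factor of at most $Y$. It follows that
\[
\kappa_n=\theta_1n+\theta_0+O(W),
\]
where $(\theta_0,\theta_1)$ is one of at most $D_1^2$ real pairs. Fix a pair which occurs for at least $X/Y^{O(1)}$ values of $n$. Choose integers $a$ and $1\le q\le\sqrt X$ with $|q\theta_1-a|\le1/\sqrt X$. For those $n$, the integer $q\kappa_n-an$ takes only $O(W\sqrt X)$ values. So, after cancelling common factors, we find $\cN_2\subseteq\cN_1$ and an integer $b$ with
\[
|\cN_2|\geq\sqrt X/Y^{O(1)},\qquad q\kappa_n=an+b\quad(n\in\cN_2),\qquad\gcd(a,q)=1.
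\]
The integer points of this line have the form $(n_*+qm,k_*+am)$ with $m\in\Z$. On them, the left side of \eqref{eq:Phi} is an exponential polynomial in $m$ with bases $\bg^{q\bj}\eta^{as}$, and it has more than $C_0D_1$ zeros. The bases lie in a torsion-free group, so by Lemma \ref{lem:zeros} two of them coincide. This means that $q(j_1-\tilde j_1)=a(\tilde s-s)$ with $s\neq\tilde s$. Therefore
\[
q\le Y,\qquad|a|<Y^2,\qquad|b|\ll XY^2.
\]

\textit{Step 3: The line leads to a contradiction.} Put $M:=Y^3$. Pass to a subset $\cN_3\subseteq\cN_2$ which lies in an interval of length $X/Y^6$ and still has at least $\sqrt X/Y^{O(1)}$ elements.

Suppose first that $a\ne0$. Multiplying $(a,b)$ by $\pm d_0$, we may assume that $d_0\le a\ll Y^2$. Now put $y:=\eta^bx_1^a\in L[\bx]$. For $n\in\cN_3$, the value of $y-1$ at $\bg^n$ is divisible by $G_n$. Let $\mu$ run over the monomials in $t,\bx$ in which $x_1$ has exponent below $a$ and the other $r$ variables have exponents below $M$. The $D:=(M+1)aM^r$ monomials $\mu y^s$, $0\le s\le M$, are pairwise non-proportional. Lemma \ref{lem:det} applies to them with $V\ll X/Y$ and $E\ll MXY^2$. As the $\psi_l$ we take
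\[
\mu(y^s-1)\quad(1\le s\le M),\qquad\mu f\quad(\text{exponents of $t,x_2,\dots,x_r$ in $\mu$ below }M-d_0).
\]
For the first kind, $h_l=0$. For the second kind, we substitute $x_1^a=\eta^{-b}y$ at most once in each term, so $h_l\ll XY^2$.

These polynomials are linearly independent in $L[t,\bx]$. Indeed, a relation gives $y-1\mid fg$, where $fg$ is its part of the second kind and $\deg_{x_1}g<a$. As $f$ is irreducible and involves $x_2$, it is coprime to $y-1$. So $g=0$, and then the relation is trivial. Moreover $D'\geq aM^{r+1}$ and $D-D'\ll aM^{r-1}$, and at most $aM^r$ of the $\psi_l$ are of the second kind. So the right side of \eqref{eq:det} is $O(XY^2/M+X/Y)=O(X/Y)$.

If $a=0$, then $q=1$ and $\kappa_n=b\le XY$ on $\cN_3$. We use instead the $D:=M^{r+1}$ monomials in $t,\bx$ with all exponents below $M$. Take the polynomials $\mu f$, with all exponents of $\mu$ below $M-d_0$. Complete them to a basis of the span of these $D$ monomials by adding $O(M^r)$ monomials, and multiply the added ones by $\eta^b-1$. Then $D'=D$ and $\sum_lh_l\ll D+M^rXY$. Again the right side of \eqref{eq:det} is $O(X/Y)$.

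In both cases \eqref{eq:det} fails. So a non-zero polynomial in the span of the $D$ monomials vanishes at $(n,\bg^n)$ for all $n\in\cN_3$. Lemma \ref{lem:zeros} gives $|\cN_3|\le C_0D=Y^{O(1)}$. For small $c$ this contradicts $|\cN_3|\geq\sqrt X/Y^{O(1)}$.
\end{proof}

\end{document}
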